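# Approximate Separation in Multi-Item Screening with Known Marginals and a Maximin-Ratio Objective

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller knows the marginal distribution of an additive buyer's value for each item, but not the correlation. Carroll (2017) proved that separate selling maximizes worst-case revenue. Separate selling can nevertheless earn an arbitrarily small fraction of the optimal revenue under the true joint distribution, and we ask whether another mechanism guarantees a much larger fraction. For regular marginals, not necessarily identical, none does: separate monopoly pricing attains the maximin ratio up to a universal constant, independent of the marginals and of the number of items. This follows from a strengthening of Carroll's theorem. Against any mechanism, a single correlation structure holds the mechanism to nearly the separate-selling revenue and gives an informed seller a constant fraction of her revenue under the most favorable correlation. For identical marginals we determine the maximin ratio, up to universal constants, as a quotient of two norms of the revenue curve. Without regularity, separation fails completely: one mechanism can be almost optimal under every correlation while separable mechanisms guarantee almost nothing.

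## 1. Introduction

Optimal mechanisms for several items are complicated, and they depend delicately on the joint distribution of the buyer's values. Carroll (2017) gave an influential argument for ignoring this complexity. If the seller knows only the marginals and maximizes worst-case revenue, she should sell each item at its monopoly price.

Worst-case revenue, however, is decided by the correlations under which there is little to earn. Other correlations can offer an informed seller arbitrarily more than separate selling does. Wang (2024) raised this objection and turned to the maximin ratio, the largest fraction of the informed seller's revenue that can be guaranteed. That paper solves the problem when only the range of each value is known, and finds that a separable mechanism is optimal. In that model nature can restrict itself to point masses, so the benchmark is simply the buyer's total value. The question in Carroll's own model remains: **when the marginals are known and separate selling has a poor ratio, can another mechanism do substantially better?**

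We answer this question. Let $S$ be the revenue of separate monopoly pricing. Let $W$ be the optimal revenue under the most favorable joint distribution with the given marginals. Separate pricing guarantees the ratio $S/W$. Our main result, Theorem 2, applies to all regular marginals, and more generally to quasi-regular ones. For every mechanism $M$ and every $\varepsilon\in(0,1]$, it produces a joint distribution under which

$$M\text{ earns at most }(1+\varepsilon)S,\qquad\text{while the optimal mechanism earns at least }c\,\varepsilon W .$$

Here $c>0$ is universal. Hence no mechanism guarantees more than $(2/c)\,S/W$. For light-tailed marginals $W$ is already of order $S$. The content of the theorem lies in the regime $W\gg S$, which is the regime behind the objection.

For $J\ge2$ items with a common quasi-regular revenue curve $R$, Theorem 1 also identifies the value. Up to universal constants, the maximin ratio equals

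$$\sup_s R(s)\Big/\Big(\int_0^1R(s)^{\frac{J+1}{J-1}}\,\frac{ds}{s}\Big)^{\frac{J-1}{J+1}} .$$

Neither the constant factor nor the distributional assumption can be removed. Separation is not exactly optimal even for two uniform items (Proposition 3). For irregular marginals, the maximin ratio can be arbitrarily close to one while the separable ratio is arbitrarily close to zero (Theorem 3). We have not tried to optimize $c$, and the value our proof gives is small.

The difficulty is that the benchmark is now the value of a multi-dimensional screening problem. Nature must randomize over joint distributions that each yield revenue of order $W$, but whose average yields only order $S$. We convert an arbitrary favorable distribution into such a random one. The main work is to lose nothing in the number of items or in the range of the values.

### 1.1. Literature Review

For independent values, simple mechanisms approximate the optimal revenue (Hart and Nisan 2017, Babaioff et al. 2020). For correlated values they do not (Briest et al. 2015, Hart and Nisan 2019). Hart and Nisan build their examples from sequences of directions and allocations with large "gaps". Psomas et al. (2022) prove a converse by grouping types according to their payments. Our chains, and Lemmas 1 and 2, adapt these two arguments to prescribed marginals. Psomas et al. (2019) show that random multiplicative perturbations of the values need not remove the unbounded advantage of complex menus.

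Under the maximin revenue objective, Carroll's theorem was extended to budgets by Gravin and Lu (2018), and moment information was treated by Che and Zhong (2025). With support information, separation is optimal for regret (Koçyiğit et al. 2022) and for the ratio (Wang 2024). Giannakopoulos et al. (2023) give ratio guarantees from means and variances. Hartline (2026) surveys the three objectives. To our knowledge, the maximin ratio with known marginals has not been determined before, even up to constants.

Bounding a ratio by a mixture of distributions is standard; see Hartline and Johnsen (2024). We also borrow reverse water-filling from rate-distortion theory, nearest-point arguments from polytope approximation (Dudley 1974), and the polar-body estimate for sections of a convex function from Monge–Ampère theory.

### Notation

For $x,y\in\mathbb R^J$, we write $|x|=\sum_j|x_j|$, and $x\circ y$ is the coordinatewise product. The vector $x^L$ agrees with $x$ on $L$ and vanishes elsewhere. The sum of all but the $m$ largest coordinates of $x$ is $\operatorname{tail}_m(x)$. The unit mass at $x$ is $[x]$. The letters $c,C$ denote positive universal constants that may change between occurrences. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Throughout, $\theta$ and its independent copies $\theta_k$ are uniform on $[1,2]^J$.

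## 2. Model Formulation

A seller offers $J$ items to a risk-neutral buyer with additive values $v\in\mathbb R_+^J$. A mechanism $M=(q,t)$ consists of Borel maps $q:\mathbb R_+^J\to[0,1]^J$ and $t:\mathbb R_+^J\to\mathbb R_+$ satisfying

$$v\cdot q(v)-t(v)\ \ge\ \max\{0,\ v\cdot q(v')-t(v')\}\qquad\text{for all }v,v'.$$

A mechanism on a smaller type space extends to $\mathbb R_+^J$ by offering the closure of its menu together with the null option.

For a finite measure $\nu$, put $\operatorname{Rev}(M,\nu)=\int t\,d\nu$ and $\operatorname{Rev}(\nu)=\sup_M\operatorname{Rev}(M,\nu)$. Adding mass cannot decrease $\operatorname{Rev}$, and $\operatorname{Rev}$ is subadditive over sums and mixtures.

The value of item $j$ has a known distribution $G_j$ with finite positive mean. Write

$$\bar G_j(z)=\mathbb P(v_j>z),\qquad V_j(s)=\inf\{z\ge0:\bar G_j(z)\le s\},\qquad R_j(s)=sV_j(s).$$

Let $\mathcal F$ be the set of joint distributions with these marginals, and define

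$$S=\sum_j\sup_sR_j(s),\qquad W=\sup_{F\in\mathcal F}\operatorname{Rev}(F),\qquad \mathcal R^*=\sup_M\inf_{F\in\mathcal F}\frac{\operatorname{Rev}(M,F)}{\operatorname{Rev}(F)} .$$

A *separable* mechanism runs a one-item mechanism for each item. Its revenue is the same under all $F\in\mathcal F$. The best separable ratio is therefore $S/W$, attained by monopoly prices.

**Definition 1.** The marginal $G_j$ is *regular* if $R_j$ is concave on $(0,1)$. It is *quasi-regular* (Feng and Jin 2024) if $R_j(s)/(1-s)$ is nondecreasing on $(0,1)$.

Regular marginals are quasi-regular. **Until Section 4, all marginals are quasi-regular.**

For $b=0,1,\dots$, let $N_b=2^b$. Let $w_{bj}$ be $\sup\{R_j(s):s\le2^{-8N_b}\}$ rounded up to an integer power of two. The vectors $w_b$ are positive and nonincreasing in $b$, and $|w_0|\le2S$. By the definition and quasi-regularity,

$$R_j(s)\le w_{bj}\ \text{ for }s\le2^{-8N_b},\qquad R_j(s)\ge w_{bj}/4\ \text{ for }2^{-8N_b}\le s\le\tfrac12. \tag{1}$$

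A *level* is a pair $k=(b,i)$ with $1\le i\le N_b$, and $b$ is its *block*. Levels are ordered lexicographically.

**Definition 2 (Chain).** A chain consists of finitely many levels $k$, each with a *gap* $\delta_k>0$ and a random pair $(x_k,q_k)\in\mathbb R_+^J\times[0,1]^J$, subject to two conditions.

(i) We have $x\cdot(q-q')\ge\delta_k$ whenever $(x,q)$ is a possible pair at level $k$, and $q'$ is zero or a possible allocation at an earlier level.

(ii) For every block $b$, item $j$ and $z>0$,
$$\sum_{k=(b,i)}2^{-i}\,\mathbb P(2^ix_{kj}>z)\le \frac{Kw_{bj}}{z},$$
and $x_{kj}\le K2^{N_b}w_{bj}$ throughout the block.

The *total gap* is $\Gamma=\sum_k\delta_k$.

In every chain we construct, $K\ge1$ is universal. Condition (ii) holds with $K=4$ if $x_k\le2w_b$. In general it implies

$$\mathbb P(x_{kj}>zw_{bj})\le K/z,\qquad \sum_{k\text{ in block }b}\mathbb E\,x_{kj}\le\int_0^{K4^{N_b}w_{bj}}\min\Big\{1,\frac{Kw_{bj}}z\Big\}dz\lesssim N_bw_{bj}. \tag{2}$$

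Given *offsets* $o_b\in\{0,\dots,N_b-1\}$, which are zero unless specified, the *measure of the chain* is

$$\nu=\sum_k2^{-n_k}\operatorname{Law}(2^{n_k}x_k),\qquad n_{(b,i)}=4N_b+o_b+i .$$

The integers $n_k$ increase strictly, and $\nu$ has mass less than one. The next two lemmas say that chains capture best-case revenue. Omitted proofs are in the appendix.

**Lemma 1.** *The measure of a chain satisfies $\operatorname{Rev}(\nu)\ge\Gamma/4$.*

**Lemma 2.** *There is a chain with $\Gamma\gtrsim W$.*

## 3. Approximate Optimality of Separate Selling

Nature will choose a chain and its offsets at random. We call such a random chain *concealed* if its average measure satisfies $\operatorname{Rev}(\mathbb E\nu)\lesssim S$. A concealed chain can be completed to a distribution with exactly the required marginals.

**Proposition 1.** *Given a concealed chain, a mechanism $M$ and $\varepsilon\in(0,1]$, there is $F\in\mathcal F$ with $\operatorname{Rev}(M,F)\le(1+\varepsilon)S$ and $\operatorname{Rev}(F)\gtrsim\varepsilon\,\mathbb E\Gamma$.*

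We verify concealment by decomposing the average measure into paths.

**Lemma 3.** *For integers $n_1<\dots<n_m$ and vectors $y_0=0$ and $y_1,\dots,y_m\in\mathbb R_+^J$,*
$$\operatorname{Rev}\Big(\sum_l2^{-n_l}[2^{n_l}y_l]\Big)\le2\sum_l|(y_l-y_{l-1})^+| .$$

We use the following consequence twice. Draw $x_k=\theta_k\circ w_b$ at finitely many levels, and delete some levels by any rule. The average measure is at most $\sum_k2^{-n_k}\operatorname{Law}(2^{n_k}\theta\circ w_b)$. For a fixed common $\theta$, the vectors $\theta\circ w_b$ decrease in $b$. Hence

$$\operatorname{Rev}(\mathbb E\nu)\le4|w_0|\le8S. \tag{3}$$

### 3.1. Warm Up: Identical Marginals

**Theorem 1.** *Let $J\ge2$ items have a common quasi-regular marginal with revenue curve $R$. Put $\alpha=\frac{J+1}{J-1}$ and $\|R\|_\alpha=(\int_0^1R(s)^\alpha\,ds/s)^{1/\alpha}$. Then*
$$W\asymp J\|R\|_\alpha,\qquad \mathcal R^*\asymp\frac SW\asymp\frac{\sup_sR(s)}{\|R\|_\alpha}.$$

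*Proof.* Write $w_b=\omega_b\mathbf 1$ and $\Omega=(\sum_bN_b\omega_b^\alpha)^{1/\alpha}$. By (1), $R\ge\omega_b/4$ on $[2^{-8N_b},2^{-4N_b}]$ and $R\le\omega_b$ on $[2^{-16N_b},2^{-8N_b}]$. Also $R\le2^8\omega_0$ on $[2^{-8},1)$. Thus $\Omega\asymp\|R\|_\alpha$, which is finite because the mean is finite.

The appendix derives $W\lesssim J\Omega$ from Lemma 4 below. By Proposition 1 and $\mathcal R^*\ge S/W$, it remains to find a concealed chain with $\mathbb E\Gamma\gtrsim J\Omega$.

Let $\mu_b=(\omega_b/\Omega)^{2/(J-1)}\le1$. Then
$$\sum_bN_b\mu_b^{(J+1)/2}=1,\qquad \sum_bN_b\omega_b\mu_b=\Omega.$$
Use all levels of enough initial blocks to obtain half of the second sum. Let $\tau_k$ start from zero and increase by $\mu_b^{(J+1)/2}$ at each level of block $b$. Set
$$x_k=\omega_b\theta_k,\qquad q_k=\tfrac13\big(\sqrt J\,\theta_k/\|\theta_k\|_2+\tau_k\mathbf 1\big)\in[0,1]^J .$$
Suppose $l$ lies $m$ places before $k$, and let $\phi$ be the angle between $\theta_k$ and $\theta_l$. Since $\mu_b$ is nonincreasing,
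$$3\theta_k\cdot(q_k-q_l)\ge J\big(\tfrac12\sin^2\phi+m\mu_b^{(J+1)/2}\big).$$

Fix a small universal $\eta\le1/2$. The right side is below $\eta J\mu_b$ only if $m<\eta\mu_b^{-(J-1)/2}$ and $\theta_k$ is within $(8\eta J\mu_b)^{1/2}$ of the line spanned by $\theta_l$. The unit ball of $\mathbb R^n$ has volume at most $(C/n)^{n/2}$, and the cube has diameter $\sqrt J$. The latter event therefore has probability at most $\sqrt J(C\eta\mu_b)^{(J-1)/2}\le\mu_b^{(J-1)/2}$.

Also $3\theta_k\cdot q_k\ge J$. So level $k$ has gap $\eta J\omega_b\mu_b/3$ with probability at least $1-\eta$. Delete the levels that fail. The resulting chain has $\mathbb E\Gamma\gtrsim J\Omega$, and it is concealed by (3). $\square$

**Corollary 1.** *For $J\ge2$, the infimum of $\mathcal R^*$ over common regular marginals on $[1,H]$ is $\asymp(1+\ln H)^{-(J-1)/(J+1)}$.*

*Proof.* With $r=\sup R\in[1,H]$, we have $R(s)\le\min\{r,sH\}$, so $\|R\|_\alpha^\alpha\le r^\alpha(\ln H+1/\alpha)$. Equality holds for $R(s)=\min\{1,sH\}$. $\square$

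With only the support $[1,H]^J$ known, the ratio is $1/(1+\ln H)$ (Wang 2024). In the worst case, learning a common regular marginal thus improves the guarantee by a factor of order $(1+\ln H)^{2/(J+1)}$. This factor is bounded once $J$ is of order $\ln\ln H$.

### 3.2. General Multi-Item Problem

With different marginals, the relative importance of the items changes from block to block, and the sphere used above no longer suffices. We compare directly with the chain of Lemma 2.

Fix a chain. Let $\Gamma_b$ be the total gap of block $b$, and ignore empty blocks. Put $\psi_b=\Gamma_b/(C_0N_b)$ for a large universal $C_0\ge1$. Since $\delta_k\le\mathbb E|x_k|$, (2) gives $\psi_b<|w_b|$. Define $\lambda_b$ by $\sum_j\min\{w_{bj},\lambda_b\}=\psi_b$, and set

$$A_b=\{j:w_{bj}>\lambda_b\},\qquad d_b=\psi_b/\lambda_b\ge|A_b|\ge1,\qquad P_b=\prod_{j\in A_b}(\lambda_b/w_{bj})^{1/2}.$$

The set $A_b$ holds the items that matter in block $b$, and $d_b$ is an effective dimension.

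For a vector $x$ in block $b$, let $\hat x_j=\max\{x_j,\lambda_b\}$ on $A_b$ and $\hat x_j=0$ elsewhere. Put $\vartheta_j=\hat x_j/w_{bj}$ and

$$\Lambda(x)=\prod_{j\in A_b}36\max\{\vartheta_j^{-1/4},\vartheta_j^2\},\qquad \hat\delta_k=\delta_k-4\,\mathbb E|x_k^{A_b^c}|-\psi_b .$$

Call level $k$ *usable* if $\hat\delta_k\ge9\psi_b$. We have $|w_b^{A_b^c}|\le\psi_b$. By (2), if $C_0$ is large enough,

$$\sum_{k\text{ usable in block }b}\hat\delta_k\ge\Gamma_b-CN_b\psi_b\ge\Gamma_b/2. \tag{4}$$

Call a pair $(x,q)$ at level $k$ *good* if
$$|x^{A_b^c}|\le4\,\mathbb E|x_k^{A_b^c}|\qquad\text{and}\qquad\sum_{j\in A_b}\ln^+\vartheta_j\le4Kd_b.$$
By (2), $\mathbb E\ln^+\vartheta_j\le K$, so the pair is good with probability at least $1/2$. A good pair satisfies $\hat x\cdot(q-q')\ge\hat\delta_k$ for $q'=0$ and for all earlier allocations $q'$.

The quantity $\Lambda$ bounds a likelihood ratio. The probability density $\varphi(z)=\frac29\min\{z^{-3/4},z^{-3}\}$ on $(0,\infty)$ has mean $2/5$, and

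$$\frac1\vartheta\le36\max\{\vartheta^{-1/4},\vartheta^2\}\,\varphi(z)\qquad\text{for }z\in[\vartheta,2\vartheta]. \tag{5}$$

Pairs with small $\Lambda$ can therefore be concealed by random rescaling. The next lemma says that pairs with large $\Lambda$ make inefficient use of the space of allocations. This leaves room to replace them.

**Lemma 4.** *Take any set of usable levels in blocks $b\ge b_0$, and fix one good pair $(x_k,q_k)$ at each. Writing $b$ for the block of $k$,*
$$\sum_kC^{-d_b}\,\hat\delta_k\,\lambda_b^{-1/2}P_b\,\Lambda(x_k)\lesssim|w_{b_0}|^{1/2}.$$
*This holds for any positive nonincreasing weights $w_b$ with which Definition 2 is satisfied.*

*Proof.* Draw independent $\xi_j$ with density $\varphi$, and an independent $y$ uniform on $[0,4]^J$. Put $\|z\|_b^2=\sum_j\xi_jw_{bj}z_j^2$. Let $\Psi_k$ be the $\|\cdot\|_b$-distance from $y$ to $\{0\}\cup\{q_l:l\le k\}$, using only the chosen levels. The sets grow and the norms shrink. So $\Psi_k$ decreases from the initial value $\|y\|_{b_0}$, whose mean is at most $4|w_{b_0}|^{1/2}$. It suffices to bound the expected decrease at level $k$ from below.

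Drop the indices $k$ and $b$, and write $m_j=\xi_jw_j$. Let $i$ maximize $\hat x_i$, and define
$$\sigma=m_i(y_i-q_i)/\hat x_i,\qquad e_j=m_j(y_j-q_j)-\sigma\hat x_j .$$
Consider the event that:

- $m_j\in[\hat x_j,2\hat x_j]$ for all $j\in A$, and $\sum_{j\notin A}m_j\le\psi$;
- $\sigma\in[1,2]$, and $0\le e_j\le(\lambda m_j)^{1/2}$ for all $j\in A\setminus\{i\}$.

By (5) and Markov's inequality, the first requirement has probability at least $3/(5\Lambda)$. Given it, the second confines $y_i$ to an interval of length at least $1/2$. It then confines each other $y_j$, $j\in A$, to an interval of length at least $(\lambda/2\hat x_j)^{1/2}$. All these intervals lie in $[0,4]$.

On this event, let $q'$ be zero or an earlier allocation, and put $\Delta=q-q'$. Then
$$\|y-q'\|^2-\|y-q\|^2\ge2\sigma\,\hat x\cdot\Delta+\sum_{j\in A}(2e_j\Delta_j+m_j\Delta_j^2)-8\psi\ge2\hat\delta-|A|\lambda-8\psi\ge\hat\delta .$$
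Moreover $\|y-q\|^2+\hat\delta\le16(2d\hat x_i+\psi)+d\hat x_i\le49d\hat x_i$. Thus $\Psi$ falls by at least $\hat\delta/(14\sqrt{d\hat x_i})$. Its expected decrease is at least
$$C^{-d}\,\frac{\hat\delta}{\Lambda\,\hat x_i^{1/2}}\prod_{j\in A\setminus\{i\}}(\lambda/\hat x_j)^{1/2}=C^{-d}\,\hat\delta\,\lambda^{-1/2}P\,\Lambda^{-1}\prod_{j\in A}\vartheta_j^{-1/2}.$$
Finally, $\vartheta^{-1/2}=\max\{\vartheta^{-1/4},\vartheta^2\}^2\max\{\vartheta,1\}^{-9/2}$. Since the pair is good, $\prod_{j\in A}\vartheta_j^{-1/2}\ge C^{-d}\Lambda^2$. $\square$

The replacement needs one convex function that is well curved near many prescribed directions. Optimal transport supplies it.

**Lemma 5.** *Let $\pi$ be a probability distribution on finitely many nonzero vectors of $\mathbb R_+^J$. There is a compact $Q\subset[0,2]^J$ such that $h(z)=\max_{g\in Q}g\cdot z$ has the following property. If $\pi(\ell)>0$, the support $L$ of $\ell$ has $m$ elements, $g'\in Q$ and $0<\delta\le|\ell|$, then*
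$$\mathbb P\big(h(\theta\circ\ell)-g'\cdot(\theta\circ\ell)\le\delta\big)^2\le\frac{|\ell|}{\pi(\ell)\,\delta}\cdot\frac{(C\delta/m)^m}{\prod_{j\in L}\ell_j}.$$

*Proof.* Draw $\ell$ from $\pi$, and put $Z=\theta\circ\ell$ and $X=Z/|Z|$. Couple these with a uniform $U\in[0,1]^J$ so as to maximize $\mathbb E\,X\cdot U$. Kantorovich duality (Villani 2009, Theorem 5.10) gives a potential $\chi(u)=\max_x(u\cdot x-\chi^*(x))$, with $x$ ranging over the simplex, such that $U$ almost surely maximizes $u\cdot X-\chi(u)$ over the cube.

The function $\chi$ is continuous and has oscillation at most one, so we may assume $0\le\chi\le1$. Let $g(u)=u+(1-\chi(u))\mathbf 1$ and $Q=g([0,1]^J)$. Then $h(Z)=g(U)\cdot Z$ almost surely.

Now fix $\ell$ and work in $\mathbb R^L$. Let $E$ be the convex set of $z\in\prod_{j\in L}[\ell_j,2\ell_j]$ with $h(z)-g'\cdot z\le\delta$. Let $\mu$ be its relative volume, which we may assume is positive. By the Blaschke–Santaló inequality (Schneider 2014), there is an interior point $z_0$ of $E$ for which $\operatorname{vol}(E)\operatorname{vol}((E-z_0)^\circ)$ is at most the squared volume of the unit ball. Here $^\circ$ denotes the polar body. Hence
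$$\operatorname{vol}(E)\operatorname{vol}((E-z_0)^\circ)\le(C/m)^m.$$

With probability $\pi(\ell)2^{-m}\mu$, the drawn vector is $\ell$ and $Z\in(E+z_0)/2$. In that case $Z+(y-z_0)/2\in E$ for every $y\in E$. The function $h(z)-g'\cdot z$ takes values in $[0,\delta]$ on $E$ and has subgradient $g(U)-g'$ at $Z$. Therefore
$$(g(U)-g')\cdot(y-z_0)\le2\delta\qquad\text{for all }y\in E .$$

Round $1-\chi(U)$ down to a multiple $\sigma$ of $\delta/|\ell|$. Since $|y-z_0|\le|\ell|$, the restriction of $U+\sigma\mathbf 1-g'$ to $L$ lies in $3\delta(E-z_0)^\circ$. There are at most $2|\ell|/\delta$ values of $\sigma$, and $U$ is uniform. Thus
$$\pi(\ell)2^{-m}\mu\le\frac{2|\ell|}\delta\,(3\delta)^m\,\frac{(C/m)^m}{\mu\prod_{j\in L}\ell_j}.\qquad\square$$

**Proposition 2.** *For every chain with total gap $\Gamma$, there is a concealed chain whose expected total gap is $\gtrsim\Gamma$.*

*Proof.* For $p\ge0$, put $S_p=2^{1-p}S$ and $\zeta_p=2^{-p-2}S_p$. Block $b$ is in *phase* $p$ if $S_p/2<|w_b|\le S_p$.

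Retain block $b$ if $2^{b/2}\psi_b>2^{b'/2}\psi_{b'}$ for all later blocks $b'$. For any $b$, the last maximizer $b'\ge b$ of $2^{b'/2}\psi_{b'}$ is retained, and $\Gamma_b\le2^{-(b'-b)/2}\Gamma_{b'}$. So the retained blocks carry at least $\Gamma/4$. We consider only these blocks. By construction,

$$\psi_b\text{ falls by a factor of at least }\sqrt2\text{ from each retained block to the next.} \tag{6}$$

Call a usable level in phase $p$ *mild* if, with probability at least $1/4$, its pair is good and has $\Lambda\le2^{p/2}$. A block in phase $p$ has

- *type I* if $\psi_b>\zeta_p$;
- *type II* if $\psi_b\le\zeta_p$ and its mild levels have $\sum\hat\delta_k\ge\Gamma_b/4$;
- *type III* otherwise.

One type carries at least $\Gamma/12$. It suffices to conceal a constant fraction of the gap of each type.

**Type I: random offsets.** Keep these blocks unchanged and choose each $o_b$ uniformly. Given $x_k$, level $k$ contributes to $\mathbb E\nu$ a constant path multiplied by $1/N_b$. By Lemma 3 and (2), block $b$ contributes revenue at most $\frac2{N_b}\sum_k\mathbb E|x_k|\lesssim|w_b|$. By (6), phase $p$ has at most $2p+5$ blocks of type I. Hence $\operatorname{Rev}(\mathbb E\nu)\lesssim\sum_p(2p+5)S_p\lesssim S$.

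**Type II: random rescaling.** Keep the mild levels, each conditioned on the event that makes it mild. Draw one $\theta$ for all levels, and replace each pair $(x,q)$ by $\big(\theta\circ\hat x,\ (q_j/\theta_j)_j\big)$. Condition (i) of Definition 2 holds with gaps $\hat\delta_k$. Condition (ii) holds with a larger $K$, because $\theta\circ\hat x\le2(x+w_b)$ and the conditioning events have probability at least $1/4$.

Let $\xi$ have independent coordinates with density $\varphi$. By (5), the law of $\theta\circ\hat x$ is at most $2^{p/2}$ times the law of $\xi\circ w_b^{A_b}$. For fixed $\xi$, apply Lemma 3 to the vectors $\xi\circ w_b^{A_b}$ of one phase. After the first block, a coordinate can rise only when it enters $A_b$. The expected total rise is therefore at most $S_p+\sum_b\psi_b$, summed over the phase, and this is $\lesssim S_p$ by (6). Hence $\operatorname{Rev}(\mathbb E\nu)\lesssim\sum_p2^{p/2}S_p\lesssim S$.

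**Type III: reconstruction.** By (4), the usable levels of such a block that are not mild have $\sum\hat\delta_k\ge\Gamma_b/4$. Each of them has a good pair with $\Lambda>2^{p/2}$. Apply Lemma 4 in each phase, and use $\Gamma_b\lambda_b^{-1/2}\ge N_b\psi_b^{1/2}$. For a universal $C_1$, we obtain

$$\sum_{b\text{ of type III in phase }p}C_1^{-d_b}u_b\lesssim2^{-p/2},\qquad\text{where }u_b=N_b(\psi_b/S_p)^{1/2}P_b. \tag{7}$$

We now discard the original pairs and build new ones, using the following grouping.

**Lemma 6.** *Some subfamily of the type III blocks, carrying at least half of their gap, can be partitioned into runs of consecutive members, called epochs, with the following properties. Each epoch $e$ lies in one phase $p$ and has a nonempty set $L$ contained in $A_b$ for all its blocks. Moreover:*

*(a) The numbers $\eta_e=\max_{b\in e}|w_b^{L^c}|/S_p$ satisfy $\eta_e\le1/4$ and $\sum_e\eta_e\lesssim1$.*

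*(b) Some probability distribution $\pi$ on the vectors $w_b^L$ satisfies $\pi_b:=\pi(w_b^L)\ge C^{-d_b}(p+1)^{-3}$ for every block of the subfamily.*

Take $Q$ and $h$ from Lemma 5 for this $\pi$. For a block $b$ of the subfamily, define
$$\Phi_b(x)=|x^L|+h(x^L)+\sum_{j\notin L}\ \max_{0\le y_j\le1}\Big(y_jx_j-\frac{4y_j^2w_{bj}|x^L|}{S_p}\Big),\qquad x\in\mathbb R_+^J .$$
This is a maximum of linear forms $f\cdot x$, indexed by $g\in Q$ and $y$. Since $\eta_e\le1/4$, every such $f$ lies in $[0,3]^J$. Within an epoch, $\Phi_b$ is nondecreasing in $b$. In addition,

$$\Phi_b(x)\le|x|+h(x)\ \text{ for all }x\ge0,\qquad \Phi_b(x)\ge|x|+h(x)-12\eta_e|x|\ \text{ for }w_b\le x\le2w_b. \tag{8}$$

For the second inequality, take $y=0$. Deleting the coordinates outside $L$ lowers $|x|+h(x)$ by at most $3|x^{L^c}|\le6\eta_eS_p\le12\eta_e|x|$.

*A small-probability estimate.* Put $\bar\delta_b=\varepsilon_0\psi_b$, where the universal $\varepsilon_0\in(0,1)$ is chosen below. We claim that, for any fixed form $f$ of $\Phi_b$ and for $x=\theta\circ w_b$,

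$$\mathbb P\big(\Phi_b(x)-f\cdot x\le\bar\delta_b\big)\le\beta_b:=\pi_b^{-1/2}(S_p/\bar\delta_b)^{1/2}(C\varepsilon_0)^{d_b/2}P_b, \tag{9}$$

with $C$ independent of $\varepsilon_0$.

Drop the index $b$, and put $m=|L|$ and $\rho=|x^L|/S_p\in[\frac14,2]$. The maximizers in $\Phi$ are $\theta_j/(8\rho)\le1$. If $f$ is indexed by $(g,y)$, then
$$\Phi(x)-f\cdot x=\big(h(x^L)-g\cdot x^L\big)+\sum_{j\notin L}\frac{w_j(\theta_j-8\rho y_j)^2}{16\rho}.$$
Both terms are nonnegative. We have $\bar\delta\le S_p/4\le|w^L|$ and $(d/m)^m\le e^d$. By Lemma 5, the first term is at most $\bar\delta$ with probability at most
$$\pi_b^{-1/2}(S_p/\bar\delta)^{1/2}\,C^d\varepsilon_0^{m/2}\prod_{j\in L}(\lambda/w_j)^{1/2}.$$

Given $\theta^L$, Markov's inequality shows that the second term is at most $\bar\delta$ with probability at most
$$e^{32d}\prod_{j\notin L}\mathbb E\exp\Big(-\frac{w_j(\theta_j-8\rho y_j)^2}{\varepsilon_0\lambda}\Big).$$
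For $j\in A\setminus L$, the Gaussian integral bounds the factor by $(4\varepsilon_0\lambda/w_j)^{1/2}$. For $j\notin A$, Jensen's inequality with exponent $w_j/\lambda\le1$ bounds it by $(4\varepsilon_0)^{w_j/(2\lambda)}$. Since $d=|A|+\sum_{j\notin A}w_j/\lambda$, multiplying the two estimates gives (9).

*The new chain.* Use all $N_b$ levels of every block in the subfamily. Put $x_k=\theta_k\circ w_b$, and let $f_k$ be a form attaining $\Phi_b(x_k)$, chosen measurably as a function of $x_k$. Set $q_k=f_k+\tau_k\mathbf 1$, where $\tau$ starts from zero and increases

- by $12\eta_e$ on entering epoch $e$;
- by $2\bar\delta_b/S_p$ on entering block $b$;
- by $4\beta_b\bar\delta_b/S_p$ at every level of block $b$.

The first two kinds of increase have bounded totals, by Lemma 6(a), (6) and $\psi_b\le\zeta_p$. By Lemma 6(b), the third totals at most
$$4\sum_b(p+1)^{3/2}(C\varepsilon_0)^{d_b/2}u_b .$$
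Choose $\varepsilon_0$ with $(C\varepsilon_0)^{1/2}\le1/C_1$. By (7), this sum is $\lesssim\sum_p(p+1)^{3/2}2^{-p/2}\lesssim1$. Thus all $q_k$ lie in $[0,C_2]^J$ for a universal $C_2$.

Recall that $|x_k|>S_p/2$. If $l$ belongs to an earlier block, then $x_k\cdot(q_k-q_l)\ge\bar\delta_b$. Within an epoch this follows from the monotonicity of $\Phi_b$, and across epochs it follows from (8). Also $x_k\cdot q_k\ge\bar\delta_b$.

If $l$ lies $n$ places before $k$ in the same block, then
$$x_k\cdot(q_k-q_l)\ge\Phi_b(x_k)-f_l\cdot x_k+2n\beta_b\bar\delta_b .$$
This can fall below $\bar\delta_b$ only if $n<1/(2\beta_b)$. For each such $n$, it does so with probability at most $\beta_b$, by (9) and independence. So level $k$ has gap $\bar\delta_b$ with probability at least $1/2$.

Delete the levels that fail, and divide all allocations and gaps by $C_2$. The resulting chain has expected total gap $\gtrsim\sum_bN_b\psi_b\gtrsim\sum_b\Gamma_b$, summed over the subfamily. It is concealed by (3). $\square$

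**Theorem 2.** *There is a universal $c>0$ with the following property. For any number of items, any quasi-regular marginals with finite positive means, any mechanism $M$ and any $\varepsilon\in(0,1]$, there is $F\in\mathcal F$ with*
$$\operatorname{Rev}(M,F)\le(1+\varepsilon)S\qquad\text{and}\qquad\operatorname{Rev}(F)\ge c\,\varepsilon W .$$
*Consequently, separate monopoly pricing attains the maximin ratio up to a universal factor:*
$$\frac SW\le\mathcal R^*\le\frac2c\cdot\frac SW .$$

*Proof.* Apply Proposition 2 to the chain of Lemma 2, and then apply Proposition 1. For the bound on $\mathcal R^*$, take $\varepsilon=1$. $\square$

The theorem also bears on regret. Every mechanism has worst-case regret at least $cW-2S$, while separate pricing has worst-case regret $W-S$. These agree up to a universal factor whenever $W\ge4S/c$.

## 4. Limits of Separation

Separation is exactly optimal in the models of Carroll (2017) and Wang (2024). In ours, some loss is unavoidable even in the simplest regular instance.

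**Proposition 3.** *For two items with uniform marginals on $[0,1]$, we have $S/W=1/2<\mathcal R^*$.*

For irregular marginals the loss can be as large as possible. The size of a value may then reveal which other items could be valuable along with it, and a seller can exploit this without knowing the correlation.

**Theorem 3.** *For every sufficiently large $J$, there are finitely supported marginals and a deterministic mechanism $M^\circ$ such that*
$$\operatorname{Rev}(M^\circ,F)\ge(1-CJ^{-1/2})\operatorname{Rev}(F)\qquad\text{for all }F\in\mathcal F,$$
*whereas every separable mechanism has worst-case ratio at most $CJ^{-1/2}$.*

*Proof.* Number the items $0,\dots,m$, where $m=J-1$. Item $0$ has the constant value $B=m^{3/2}$. List the two-element subsets of $\{1,\dots,m\}$ as $e_1,\dots,e_n$, where $n=\binom m2$, and let $H=6n(B+m)$. Item $j\ge1$ has value $H^k$ with probability $H^{-k}$ for each $e_k\ni j$, and value zero otherwise. Its monopoly revenue is at most $2$, so $S\le B+2m$.

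Mechanism $M^\circ$ sells item $0$ at price $B$. It also lets the buyer choose at most one pair $e_k$, at price $H^k-2H^{k-1}$.

Fix $F\in\mathcal F$. Let $z_k\le1$ be $H^k$ times the probability that both items of $e_k$ have value $H^k$, and put $Z=\sum_kz_k$. A type in the product of the supports has *class* $k$ if $\max_{j\ge1}v_j=H^k$, and class $0$ if this maximum is zero.

Consider a class-$k$ type with both items of $e_k$ at $H^k$. It obtains utility $H^k+2H^{k-1}$ from $e_k$ and at most $H^k+H^{k-1}$ from any other pair, so it buys $e_k$. The classes above $k$ have total probability at most $4H^{-k-1}$. Hence
$$\operatorname{Rev}(M^\circ,F)\ge B+\sum_k(1-2/H)(z_k-4/H)\ge B+Z-1 .$$

Now take any mechanism. Let $a_{jk}$ be the largest probability with which it gives item $j$ to a type of class at most $k$. Consider a type $v$ of class $k\ge1$. Let $T\subseteq e_k$ be its set of items with value $H^k$, and let $j\in T$.

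By imitating a lower class, this type obtains utility at least $H^ka_{j,k-1}-B-mH^{k-1}$. Its own allocation is worth at most $H^k(a_{jk}+|T|-1)+B+mH^{k-1}$. Thus
$$t(v)\le H^k\big(a_{jk}-a_{j,k-1}+|T|-1\big)+2(B+mH^{k-1}).$$
Class $k$ therefore contributes revenue at most $\sum_{j\in e_k}(a_{jk}-a_{j,k-1})+z_k+4(B+m)/H$, and class $0$ contributes at most $B$. The increments of each $a_{jk}$ sum to at most one, so $\operatorname{Rev}(F)\le B+m+Z+1$. The ratio of $M^\circ$ is at least $1-(m+2)/B$.

Finally, give both items of $e_k$ the value $H^k$ on disjoint events of probability $H^{-k}$. This distribution has $Z=n$. Therefore $S/W\le(B+2m)/(B+n-1)\lesssim m^{-1/2}$. $\square$

## 5. Summary

For regular marginals, the case for separate selling survives the change from worst-case revenue to worst-case ratio, at the cost of a universal constant. When separate selling guarantees only a small fraction of the informed revenue, so does every mechanism. For irregular marginals, the two objectives can recommend entirely different mechanisms.

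We have not determined the best constant in Theorem 2 or the exact maximin mechanism, which is open even for two uniform items. It would also be interesting to know whether approximate separation holds with several buyers.

## Appendix. Omitted Proofs

### Proof of Lemma 1

Put $t_k=2^{n_k-1}\delta_k$, and call $k$ a *record* if $t_k$ exceeds all earlier $t_l$. For each record $k$, offer the closure of its set of allocations at price $t_k$.

By Definition 2(i), a type $2^{n_k}x_k$ at a record level strictly prefers its own option to the null option and to all earlier options. Later options cost more, so it pays at least $t_k$.

For a record $l$, the levels strictly between $l$ and the next record satisfy $\sum_k2^{-n_k}t_k\le2^{-n_l}t_l$. The same holds after the last record. The revenue is therefore at least $\frac12\sum_k2^{-n_k}t_k=\Gamma/4$. $\square$

### Proof of Lemma 2

Put $D=\sum_bN_b\operatorname{tail}_{48N_b}(w_b)$. We construct one chain with $\Gamma\gtrsim D$. We construct another with $\Gamma\gtrsim W$ when $D/W$ is below a small universal constant. Together these prove the lemma.

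*The first chain.* Consider a block with $m=48N_b<J$. Obtain $\tilde w_b$ by capping the coordinates of $w_b$ at the $m$th largest one. Then $|\tilde w_b|\ge\operatorname{tail}_m(w_b)$ and $\max_j\tilde w_{bj}\le|\tilde w_b|/m$.

Draw independent uniform $q_k\in\{0,1\}^J$ for all levels of these blocks and for one initial dummy level. Set $x_k=q_k\circ\tilde w_b$. For $l<k$,
$$x_k\cdot(q_k-q_l)=\sum_j\tilde w_{bj}\,q_{kj}(1-q_{lj})$$
has mean $|\tilde w_b|/4$ and variance at most $3|\tilde w_b|^2/(16m)$. It falls below $|\tilde w_b|/8$ with probability at most $12/m$.

Level $k$ has fewer than $2N_b$ predecessors, so it has gap $|\tilde w_b|/8$ with probability at least $1/2$. The dummy level covers the case $q'=0$. After deleting the levels that fail, some realization has $\Gamma\ge D/16$.

*The second chain.* Choose $M$ and $F\in\mathcal F$ with $\operatorname{Rev}(M,F)\ge W/2$. On a suitable probability space, write $v_j=V_j(s_j)$ and $t(v)=T(s_0)$, where each of $s_0,\dots,s_J$ is uniform on $(0,1)$ and $T$ is nonincreasing. Set $T_7=0$. For $n\ge8$, put
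$$T_n=T(2^{-n}),\qquad \delta'_n=2^{-n}(T_n-T_{n-1}),\qquad E_n=\{2^{-n-1}<s_0\le2^{-n}\}.$$
Then $W/2\le2^8\sum_n2^{-n}T_n=2^9\sum_n\delta'_n$.

Payments on $E_n$ lie in $[T_n,T_{n+1}]$. By incentive compatibility and individual rationality, $2^{-n}v\cdot(q(v)-q')\ge\delta_n'$ on $E_n$ whenever $q'$ is zero or is allocated on some $E_{n'}$ with $n'\le n-2$. Keep the parity class of $n$ with the larger sum of $\delta'_n$.

For $n\ge8$, define $b(n)$ by $8N_{b(n)}\le n<16N_{b(n)}$. Item $j$ has *depth* $m$ if $2^{-m-1}<s_j\le2^{-m}$. At depth $m\ge8$, call it *leading* if it indexes one of the $48N_{b(m)}\le6m$ largest coordinates of $w_{b(m)}$, with ties broken in a fixed way. Let $Z$ be the total value of the nonleading items of depth at least $8$. By (1), an item of depth $m$ has value at most $2^{m+1}w_{b(m),j}$. Hence $\mathbb EZ\le8D$.

On $E_n$, call an item *deep* if its depth is at least $n+N_{b(n)}+m_0$. For a large universal integer $m_0$, the probability that some item is leading at such a depth is at most
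$$\sum_{m\ge17n/16+m_0}6m\,2^{-m-1}\le2^{-n-2}.$$
Let $E_n'\subseteq E_n$ be the event that no deep item is leading and $Z\le4\,\mathbb E[Z\mid E_n]$. Then $\mathbb P(E'_n)\ge2^{-n-3}$.

Conditionally on $E_n'$, take the pair $(x,q(v))$, where $x$ is $2^{-n}v$ with its deep coordinates set to zero. Condition (i) holds with gap $\delta'_n-8\,\mathbb E[Z;E_n]$. The total loss is at most $64D$. If $D/W$ is small enough, finitely many positive gaps still sum to $\gtrsim W$.

Split each range $[8N_b,16N_b)$ into eight windows of length $N_b$, and keep the window with the largest total gap. Write its indices as $n=n_0+i$, and make them the levels $(b,i)$.

It remains to check (ii). An item that is not deep has $x_j\le2^{N_b+m_0}w_{bj}$ by (1). Moreover,
$$\sum_i2^{-i}\,\mathbb P(2^ix_{(b,i),j}>z)\le2^{n_0+3}\sigma,\qquad\text{where }\sigma=\mathbb P(s_0\le2^{-8N_b},\ v_j>2^{n_0}z).$$
For $s<\sigma$ we have $V_j(s)>2^{n_0}z$, so (1) gives $\sigma2^{n_0}z\le w_{bj}$. The sum is thus at most $8w_{bj}/z$. $\square$

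### Proof of Lemma 3

Repeating vectors only adds mass, so we may assume that the $n_l$ are consecutive. Append $y_{m+1}=0$. Fix a mechanism. Let $q_l$ be the allocation of type $2^{n_l}y_l$, and let $U_l$ and $t_l$ be its utility and payment divided by $2^{n_l}$. Incentive compatibility gives
$$U_{l+1}\ge y_{l+1}\cdot q_l-t_l/2\ge U_l+t_l/2-|(y_l-y_{l+1})^+| .$$
Since $U_1\ge0=U_{m+1}$, the revenue $\sum_lt_l$ is at most twice the total decrease of the path. The path starts and ends at zero, so its total decrease equals its total increase. $\square$

### Proof of Proposition 1

We use two known facts.

*Carroll's theorem* (Carroll 2017). For marginals with bounded supports and any mechanism, the infimum of its revenue over all joint distributions with those marginals is at most the sum of the monopoly revenues. This extends to finite means. Set aside the top mass $\sigma$ of each marginal and couple these parts arbitrarily. By individual rationality, they yield vanishing revenue as $\sigma\to0$.

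*The discount argument* (see Hart and Nisan 2025). Suppose $\nu$ has mass at most one, and $\nu'$ is obtained by moving each type a distance at most $\Delta$ in $|\cdot|$. Then
$$\operatorname{Rev}(\nu')\ge\operatorname{Rev}(\nu)/2-\Delta. \tag{10}$$
To see this, halve all prices in a menu. Suppose $v$ chose $(q,t)$ and the moved type $v'$ now chooses $(q',t'/2)$. Adding their incentive constraints gives $(t'-t)/2\ge(v'-v)\cdot(q-q')\ge-\Delta$.

*Step 1: tails.* We show that the measure of any chain satisfies
$$\nu(v_j>4Kz)\le3\bar G_j(z)\qquad\text{for }z>0. \tag{11}$$
The part of $\nu$ from block $b$ has mass at most $2^{-4N_b}$. By Definition 2(ii), it is supported on $v_j\le K2^{7N_b}w_{bj}$, and it gives $\{v_j>4Kz\}$ mass at most $w_{bj}/(4z)$. Put $s=\bar G_j(z)$.

- If $2^{-8N_b}>s$, then $z\ge V_j(2^{-8N_b})\ge2^{8N_b}w_{bj}/4$ by (1), and block $b$ contributes nothing.
- The blocks with $2^{-4N_b}\le s$ contribute at most $2s$ in total.
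- At most one block remains. For it, (1) gives $w_{bj}\le4R_j(s)\le4sz$, so it contributes at most $s$.

*Step 2: domination as measures.* Let $m_j=V_j(1/2)$, so that $\sum_jm_j\le2S$. For $m_j<z<z'$, put $s=\bar G_j(z)\le1/2$ and $s'=\bar G_j(z')$. Quasi-regularity gives $s'z'/(1-s')\le sz/(1-s)$, and hence $s-s'\ge s'(z'-z)/(2z)$. Summing over fine partitions yields
$$G_j(dz)\ge\frac{\bar G_j(z)}{2z}\,dz\qquad\text{on }(m_j,\infty). \tag{12}$$

Transform $\nu$ in two stages. First multiply the whole type by $\sigma/(4K)$, with $\sigma$ uniform on $(0,1)$. By (11), coordinate $j$ then has density at most $3\bar G_j(z)/z$ on $(0,\infty)$. Second, replace each coordinate that is at most $m_j$ by a draw from $G_j$ conditioned on $[0,m_j]$. Call the result $\hat\nu$. By (12) and $G_j([0,m_j])\ge1/2$, its marginals satisfy $\hat\nu_j\le6G_j$.

The first stage does not increase $\operatorname{Rev}$, by subadditivity. It decreases $\operatorname{Rev}$ by a factor of at most $16K$. Indeed, payments are nondecreasing along rays, so after dividing prices by $8K$, every type with $\sigma>1/2$ pays at least $1/(8K)$ times its former payment.

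The second stage moves types by at most $2S$. The map $\nu\mapsto\hat\nu$ is linear, so Lemma 1 and (10) give
$$\operatorname{Rev}(\hat\nu)\ge c\Gamma-2S,\qquad \mathbb E\operatorname{Rev}(M,\hat\nu)\le2\operatorname{Rev}(\mathbb E\nu)+4S\lesssim S .$$

*Step 3: completion.* By the last inequality, some realization satisfies $\Gamma/(\operatorname{Rev}(M,\hat\nu)+S)\gtrsim\mathbb E\Gamma/S$. Fix it, and put
$$\kappa=\frac{\varepsilon S}{12\,(\operatorname{Rev}(M,\hat\nu)+S)}\le\frac1{12}.$$
The measures $G_j-\kappa\hat\nu_j$ are nonnegative and have equal mass. Their monopoly revenues sum to at most $S$. By Carroll's theorem, they have a coupling $\nu'$ with $\operatorname{Rev}(M,\nu')\le(1+\varepsilon/2)S$.

Then $F=\kappa\hat\nu+\nu'$ belongs to $\mathcal F$, and $\operatorname{Rev}(M,F)\le(1+\varepsilon)S$. Moreover, $\operatorname{Rev}(F)\ge\kappa\operatorname{Rev}(\hat\nu)\ge c\varepsilon\,\mathbb E\Gamma-S$. Since also $\operatorname{Rev}(F)\ge S$, we obtain $2\operatorname{Rev}(F)\ge c\varepsilon\,\mathbb E\Gamma$. $\square$

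### Proof of the Bound $W\lesssim J\Omega$ in Theorem 1

Take the chain of Lemma 2. In block $b$, divide $x_k$ and $\delta_k$ by $\omega_b$. This gives a chain for the constant weights $\mathbf 1$. For that chain, $A_b$ contains all items, $d_b=J$, $\psi_b=J\lambda_b$ and $P_b=\lambda_b^{J/2}$.

Since $\Lambda\ge1$, Lemma 4 and (4) give $\sum_bN_b\lambda_b^{(J+1)/2}\le C^J$. By Hölder's inequality, the total gap of the original chain is
$$C_0J\sum_bN_b\omega_b\lambda_b\le C_0J\,\Omega\Big(\sum_bN_b\lambda_b^{(J+1)/2}\Big)^{2/(J+1)}\lesssim J\Omega.\qquad\square$$

### Proof of Lemma 6

For a type III block in phase $p$, let $m_b$ be the least $m$ with $\operatorname{tail}_m(w_b)\le2^{-m}\zeta_p$. Then $m_b\ge1$. By minimality, the $m_b$th largest coordinate exceeds $2^{-m_b}\zeta_p$. Hence $L_b=\{j:w_{bj}>2^{-m_b}\zeta_p\}$ has exactly $m_b$ elements.

Split the blocks according to whether $m_b\le|A_b|$. We verify the lemma for both subfamilies, and take the one with the larger gap.

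*Blocks with $m_b\le|A_b|$.* Here $L_b\subseteq A_b$, because both are superlevel sets of $w_b$. Within a phase, $m_b$ is nonincreasing. Let an epoch consist of the blocks with a common pair $(p,m_b)=(p,m)$. Its sets $L_b$ decrease and have equal size, so they coincide; call this set $L$. We have $\eta_e\le2^{-m-p-2}$, which proves (a).

Within the epoch, the $m$ nonzero coordinates of $w_b^L$ are nonincreasing powers of two in $(2^{-m-p-2}S_p,S_p]$. So $w_b^L$ takes at most $1+m(m+p+2)$ values. Divide the weight $2^{-m}(p+1)^{-2}$ equally among them. The total weight over all epochs is less than $2$, and $m\le d_b$. Normalizing proves (b).

*Blocks with $m_b>|A_b|$.* Make each block an epoch, with $L=A_b$. Then $\eta_e\le\psi_b/S_p\le2^{-p-2}$, and (6) proves (a).

Put $m=|A_b|$. By the minimality of $m_b$,
$$2^{-m}\zeta_p<\operatorname{tail}_m(w_b)\le\psi_b\le\zeta_p.$$
By (6), at most $2m+1$ blocks share a given pair $(p,m)$. Divide the weight $2^{-m}(p+1)^{-2}$ equally among them and normalize. This proves (b). $\square$

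### Proof of Proposition 3

We have $S=1/2$. The expected total value is $1$, and a bundle price extracts all of it when $v_1+v_2=1$. So $W=1$.

Suppose $\operatorname{Rev}(F)>1-\eta^2$, where $0<\eta<1/2$. Choose a mechanism whose loss $\ell(v)=|v|-t(v)$ has mean at most $\eta^2$. This loss is the buyer's utility plus $v\cdot(\mathbf 1-q(v))$.

The event $\min_jv_j\ge\eta$ has probability at least $1-2\eta$. It therefore contains a type $v'$ with
$$|v'|+\ell(v')/\eta\le a:=\frac{1+\eta}{1-2\eta}.$$
For this type, $|\mathbf 1-q(v')|\le\ell(v')/\eta$ and $t(v')\le|v'|$. Every $v\in[0,1]^2$ can imitate $v'$, so $\ell(v)\ge|v|-a$. Since $\mathbb E|v|=1$,
$$\mathbb E(1-|v|)^+=\mathbb E(|v|-1)^+\le\eta^2+a-1 .$$
Fix $\eta$ so small that the right side is at most $1/36$. Then the bundle price $3/4$ sells with probability at least $8/9$, and earns at least $2/3$.

Now offer that bundle price with probability $\eta^2/2$, and separate monopoly prices otherwise. If $\operatorname{Rev}(F)>1-\eta^2$, the ratio is at least $1/2+\eta^2/12$. Otherwise it is at least $(1-\eta^2/2)/(2-2\eta^2)>1/2$. Hence $\mathcal R^*>1/2$. $\square$
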